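\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Barycentric Interpolation with Arbitrary Weights:\\
Almost Everywhere Divergence and the Optimal Lebesgue Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no linear barycentric rational interpolation process converges for all continuous functions. For every array of nodes in $[-1,1]$ and every array of real weights, convergence fails almost everywhere for some continuous function. We also prove a sharp quantitative obstruction: an interpolant that approximates all $1$-Lipschitz functions within $\delta$ has Lebesgue constant at least $\frac2\pi\log\frac1\delta-O(1)$. For $n+1$ equidistant nodes we solve the weight optimization problem of Berrut and Mittelmann asymptotically. The least Lebesgue constant is $\frac2\pi(\log 2n+\gamma)-\kappa/\pi+o(1)$, where $\kappa>0$ is the lowest eigenvalue of an explicit quadratic form. Finally, we extend the Erd\H os--V\'ertesi divergence theorem to Hermite--Fej\'er interpolation of every odd order at arbitrary nodes.
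\end{abstract}

\noindent\textbf{keywords:} Barycentric rational interpolation, Lebesgue constants, almost everywhere divergence, Hermite--Fej\'er interpolation

\section{Introduction}

For nodes $-1\le x_0<\dots<x_n\le1$ and nonzero real weights $w_0,\dots,w_n$, the barycentric interpolant of $f$ is
\begin{equation}\label{eq:R}
 Rf(x)=\frac1{S(x)}\sum_{k=0}^n\frac{w_kf(x_k)}{x-x_k},
 \qquad S(x)=\sum_{k=0}^n\frac{w_k}{x-x_k}.
\end{equation}
One choice of weights gives the Lagrange polynomial. Other choices give rational interpolation with a prescribed real denominator, including the interpolants of Berrut \cite{Berrut} and of Floater and Hormann \cite{FH}. Berrut and Mittelmann \cite{BM} proposed choosing the weights to minimize the norm of $R$, and studied the minimum numerically. We consider the following form of their problem.

\begin{problem}[Optimal barycentric weights]\label{prob}
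Can nodes and weights be chosen so that the interpolants \eqref{eq:R} converge for every continuous function? How small can the norm be for a given accuracy, and how small can it be at equidistant nodes?
\end{problem}

For polynomials, Faber \cite{Faber} answered the first question negatively. Erd\H os \cite{Erdos} proved that the norm is at least $\frac2\pi\log n-O(1)$, V\'ertesi \cite{V90} found the optimal constant term, and Tao \cite{Tao} proved the bound of Erd\H os on subintervals. Erd\H os and V\'ertesi \cite{EV} showed that, for any nodes, the Lagrange interpolants of some continuous function are unbounded almost everywhere.

With free weights, the poles of $Rf$ may lie arbitrarily close to the interval, and no unbounded lower bound in terms of $n$ holds; see Section~\ref{sec:remarks}. The earlier lower bounds known to us concern particular weights. For Berrut's weights $w_k=(-1)^k$ at equidistant nodes, the norm has order $\log n$ \cite{BDH}, with leading coefficient $2/\pi$ \cite{IC}. Lower bounds for the Lebesgue function and divergence theorems for interpolants of Berrut's type appear in \cite{V15,HV}.

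We first show that every barycentric process fails almost everywhere on some continuous function. No relation between nodes and weights is assumed. The proof takes weak limits of the weights, and it includes a short proof of the theorem of \cite{EV}. It also applies to Hermite--Fej\'er interpolation of odd order. For that process Szabados \cite{Sz} proved the analogue of Faber's theorem, and further estimates are given by Shi \cite{Shi}. To our knowledge, almost everywhere divergence for arbitrary nodes had not been established for orders above one.

We then prove lower bounds with the sharp coefficient $2/\pi$ for all weights, and determine the minimum at equidistant nodes up to $o(1)$. We do not determine the minimum for every prescribed set of nodes.

Three classical ideas are used. The divergence proof rests on the weak type inequality of Boole and Loomis \cite{Loomis}. The coefficient $2/\pi$ comes from composition with a special subharmonic function, a method developed for sharp conjugate function inequalities \cite{Pichorides,Baernstein}. The constant term comes from a Collatz--Wielandt argument for the logarithmic Laplacian, whose Dirichlet eigenvalues are studied in \cite{CW}.

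The theorems are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:div}--\ref{sec:equi}. Hermite--Fej\'er interpolation is treated in Section~\ref{sec:HF}, and the limits of the results in Section~\ref{sec:remarks}. Appendix~\ref{sec:app} constructs two comparison functions.

\section{Main results}\label{sec:main}

\subsection{Notation and conventions}

Lebesgue measure is written $|E|$, and $\gamma$ is Euler's constant. The letters $C,c$ denote positive absolute constants. Every set of nodes has at least two elements. The space $C[-1,1]$ consists of real functions. Put
\[
 \omega(x)=\prod_{k=0}^n(x-x_k),\qquad
 U(x)=\sum_{k=0}^n\frac{|w_k|}{|x-x_k|},\qquad
 \lambda(x)=\frac{U(x)}{|S(x)|}.
\]
The Lebesgue function $\lambda$ is set equal to $1$ at the nodes and to $+\infty$ at the zeros of $S$. The Lebesgue constant $\Lambda=\sup_{[-1,1]}\lambda$ is the norm of $R$.

\subsection{Almost everywhere divergence}

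\begin{theorem}[Divergence for arbitrary nodes and weights]\label{thm:div}
Let $(R_n)$ be any sequence of operators of the form \eqref{eq:R}. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For some monomial $p$, one has $\limsup_n|R_np(x)-p(x)|>0$ for almost every $x\in[-1,1]$.
\item[(ii)] For all $f$ in a residual subset of $C[-1,1]$, one has $\limsup_n|R_nf(x)|=\infty$ for almost every $x\in[-1,1]$.
\end{enumerate}
\end{theorem}

Either alternative answers the first question of Problem~\ref{prob} negatively. Alternative (ii) holds whenever, for each monomial $p$, the interpolants $R_np$ converge to $p$ on a set of positive measure.

\subsection{The sharp lower bound}

For a compact interval $I\subset[-1,1]$ of positive length, define
\[
 \delta(I)=\sup_{f}\,\sup_{x\in I}|Rf(x)-f(x)|,\qquad
 h(I)=\sup_{J\subset I}\Bigl|\int_J\sgn\omega(x)\,dx\Bigr|.
\]
Here $f$ ranges over the $1$-Lipschitz functions and $J$ over intervals. Thus $\delta$ measures accuracy, while $h$ measures the imbalance between the even and odd gaps and depends only on the nodes.

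\begin{theorem}[The coefficient $2/\pi$]\label{thm:lower}
For all nodes, all weights and all such intervals $I$,
\begin{equation}\label{eq:lower}
 \sup_{x\in I}\lambda(x)\ge\frac2\pi\log\frac{|I|}{\min\{\delta(I),h(I)\}}-C.
\end{equation}
\end{theorem}

Take $I=[-1,1]$. Polynomial interpolation at Chebyshev nodes has $\Lambda=\frac2\pi\log n+O(1)$, and hence $\delta=O(n^{-1}\log n)$ by Jackson's theorem. So the coefficient of $\log(1/\delta)$ cannot be increased. The gaps between these nodes first increase and then decrease, so $h=O(1/n)$. Consequently no choice of weights at Chebyshev nodes lowers the polynomial Lebesgue constant by more than an absolute constant.

\subsection{Optimal weights at equidistant nodes}

Let $\Lambda_n^*$ be the infimum of $\Lambda$ over all weights, for the nodes $x_k=-1+2k/n$. Define
\begin{equation}\label{eq:kappa}
 \kappa=\inf_{\norm{u}_{L^2(-1,1)}=1}
 \left\{\frac12\int_{-1}^1\!\int_{-1}^1\frac{(u(x)-u(y))^2}{|x-y|}\,dx\,dy
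 +\int_{-1}^1u(x)^2\log\frac1{1-x^2}\,dx\right\}.
\end{equation}

\begin{theorem}[The equidistant minimum]\label{thm:equi}
One has $0<\kappa\le2-2\log2$ and
\[
 \Lambda_n^*=\frac2\pi(\log2n+\gamma)-\frac\kappa\pi+o(1)\qquad(n\to\infty).
\]
\end{theorem}

Nearly optimal weights have the form $(-1)^k\phi(x_k)$, where $\phi$ is a smoothed minimizer of \eqref{eq:kappa}.

\section{Weak limits and divergence}\label{sec:div}

\subsection{A class of quotient operators}

For use in Section~\ref{sec:HF}, we allow poles of higher order. Fix $m\ge1$ and $B\ge1$. For each $n$ let $X_n\subset[-1,1]$ be a finite set of nodes. Let $\Delta_{n,a}$ be the distance from $a\in X_n$ to the nearest other node, so that $\sum_a\Delta_{n,a}\le4$. Consider real rational functions
\[
 r_{n,a}(x)=\sum_{j=1}^m\frac{w_{n,a,j}}{(x-a)^j},\qquad w_{n,a}:=w_{n,a,1}\ne0,
\]
which satisfy
\begin{equation}\label{eq:dom}
 |w_{n,a,j}|\le B|w_{n,a}|\Delta_{n,a}^{j-1},\qquad \sum_{a\in X_n}|w_{n,a}|=1.
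\end{equation}
Put
\[
 T_ng=\sum_{a\in X_n}g(a)r_{n,a},\qquad R_ng=\frac{T_ng}{T_n1}.
\]
Let $\nu_n$ be the signed measure with mass $w_{n,a}$ at $a$, and let $\mu_n=|\nu_n|$. For $m=1$ we recover \eqref{eq:R}, with normalized weights.

\begin{lemma}[Bound in measure]\label{lem:weak}
For every $\epsilon>0$ there is $A=A(\epsilon,m,B)$ such that, for all $n$ and all real data $g$,
\[
 \Bigl|\Bigl\{x:|T_ng(x)|>A\int|g|\,d\mu_n\Bigr\}\Bigr|\le\epsilon.
\]
\end{lemma}

\begin{proof}
We may assume $\int|g|\,d\mu_n=1$. Boole's identity \cite{Loomis} states that
\[
 \Bigl|\Bigl\{x\in\R:\Bigl|\sum_a\frac{c_a}{x-a}\Bigr|>t\Bigr\}\Bigr|=\frac2t\sum_ac_a
 \qquad(c_a\ge0,\ t>0).
\]
Separating positive and negative coefficients, we see that the sum of the terms of $T_ng$ with $j=1$ exceeds $A/2$ in modulus on a set of measure at most $8/A$.

For $0<\eta<1$, remove the intervals $|x-a|<\eta\Delta_{n,a}$, of total length at most $8\eta$. By \eqref{eq:dom}, the terms with $j\ge2$ have total $L^1$ norm at most $2mB\eta^{1-m}$ on the remaining set. Choose $\eta$ small and then $A$ large, and apply Markov's inequality.
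\end{proof}

\begin{lemma}[Consequences of cancellation]\label{lem:cancel}
Suppose that $\nu_n\to0$ and $\mu_n\to\mu$ weak$^*$. Let $K\subset[-1,1]$ be compact.
\begin{enumerate}
\item[(a)] If $|g_n|\le1$ and all $g_n$ vanish on a fixed neighbourhood of $K$, then
\[
 T_ng_n(x)-\int\frac{g_n(y)}{x-y}\,d\nu_n(y)\longrightarrow0\quad\text{uniformly on }K.
\]
\item[(b)] If $\mu(K)=0$, then $T_n1\to0$ in measure on $K$.
\item[(c)] If $F$ is finite and $u\ge0$ is continuous, then
\[
 \liminf_n\int_{[-1,1]\setminus F}u\,d\mu_n\ge\frac12\int u\,d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\eta>0$ and a smooth function $\beta$ supported in $(-\eta,\eta)$ and equal to one near $0$. The translates $\beta(\cdot-a)$, $|a|\le1$, form a compact subset of $C[-1,1]$, so their integrals against $\nu_n$ tend to zero uniformly. If $\Delta_{n,a}\ge\eta$, the corresponding integral equals $w_{n,a}$. There are at most $4/\eta$ such nodes. Since $\eta$ is arbitrary,
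\begin{equation}\label{eq:spacing}
 \sum_a|w_{n,a}|\Delta_{n,a}\longrightarrow0.
\end{equation}
By \eqref{eq:dom}, the terms with $j\ge2$ are bounded on $K$ by a constant multiple of this sum.

(b) Choose a continuous $\chi$ with $0\le\chi\le1$, equal to one near $K$, and with $\int\chi\,d\mu$ as small as we please. The functions $y\mapsto(1-\chi(y))/(x-y)$, $x\in K$, form a compact family. Hence $T_n(1-\chi)\to0$ uniformly on $K$, by (a). Lemma~\ref{lem:weak} shows that $T_n\chi$ is small in measure for large $n$.

(c) It suffices to consider subsequences along which the sign of $\nu_n(\{a\})$ is constant for each $a\in F$. Let $s$ be a continuous function with $|s|\le1$ that takes these signs as its values on $F$. Since $\int su\,d\nu_n\to0$,
\[
 \int_Fu\,d\mu_n\le\int_{[-1,1]\setminus F}u\,d\mu_n+o(1).
\]
The sum of the two integrals tends to $\int u\,d\mu$.
\end{proof}

\subsection{Construction of the data}

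\begin{proposition}\label{prop:div}
If \eqref{eq:dom} holds and $\nu_n\to0$ weak$^*$, then for all $f$ in a residual subset of $C[-1,1]$,
\[
 \limsup_n|R_nf(x)|=\infty\quad\text{for almost every }x\in[-1,1].
\]
\end{proposition}

\begin{proof}
Pass to a subsequence with $\mu_n\to\mu$ weak$^*$; then $\mu$ is a probability measure. We ignore the countably many nodes and zeros of the functions $T_n1$. For $q\ge1$, Fatou's lemma shows that
\[
 G_q=\bigl\{f\in C[-1,1]:|\{x\in[-1,1]:\sup\nolimits_n|R_nf(x)|\le q\}|<1/q\bigr\}
\]
is open. By Baire's theorem it suffices to show that $G_q$ is dense. Fix $f_0\in C[-1,1]$ and $0<\epsilon<1/(5q)$. Put $M=\epsilon^{-3}$, and take $A$ from Lemma~\ref{lem:weak}.

\smallskip
\noindent\emph{Step 1: a finite partition.}
Let $D$ be the density of the absolutely continuous part of $\mu$. At every Lebesgue point $x\in(-1,1)$ with $D(x)>0$,
\begin{equation}\label{eq:infinite}
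 \int_{(x,1]}\frac{d\mu(y)}{y-x}=\infty.
\end{equation}
Hence there are disjoint compact sets $K_0,K_1\subset[-1,1]$, of total measure greater than $2-\epsilon$, such that $\mu(K_0)=0$ and \eqref{eq:infinite} holds on $K_1$.

For each $x\in K_0\cup K_1$, choose an open interval $J\ni x$ and a continuous $\chi$ with $0\le\chi\le1$, supported strictly on one side of $\overline J$, such that
\[
 b:=\min_{t\in\overline J}\int\frac{\chi(y)}{|t-y|}\,d\mu(y)>0,
 \qquad\text{and}\quad b>3MA\ \text{ if }x\in K_1.
\]
For $x\in K_1$ this is possible by \eqref{eq:infinite}. For $x\in K_0$ it is possible because $\mu(\{x\})=0$. By compactness, $K_0\cup K_1$ has a Borel partition $E_1,\dots,E_N$ in which each $E_i$ lies in $K_0$ or in $K_1$, and in an interval $J_i$ chosen for a point of the same set. Let $\chi_i$ and $b_i$ be the associated function and number.

Put
\[
 Z_{n,i}=\{x\in E_i:|T_n1(x)|>b_i/(3M)\}.
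\]
Lemma~\ref{lem:weak} on $K_1$ and Lemma~\ref{lem:cancel}(b) on $K_0$ give $\limsup_n\sum_i|Z_{n,i}|\le\epsilon$. Pass to a subsequence along which each $|Z_{n,i}|$ converges. Then
\begin{equation}\label{eq:Z}
 \sum_{i=1}^N|Z_{n_i,i}|<2\epsilon
\end{equation}
whenever $n_1,\dots,n_N$ are all sufficiently large.

\smallskip
\noindent\emph{Step 2: data with disjoint supports.}
We choose large indices $n_1<\dots<n_N$ in turn. Let $F_i=\bigcup_{l<i}X_{n_l}$. Define
\[
 g_i(a)=\chi_i(a)\sgn w_{n_i,a}\qquad(a\in X_{n_i}\setminus F_i),
\]
and $g_i=0$ elsewhere. Since $\chi_i$ is supported on one side of $\overline{J_i}$,
\[
 \Bigl|\int\frac{g_i(y)}{x-y}\,d\nu_{n_i}(y)\Bigr|
 =\int_{[-1,1]\setminus F_i}\frac{\chi_i(y)}{|x-y|}\,d\mu_{n_i}(y)
 \qquad(x\in\overline{J_i}).
\]
As $n_i$ varies, the right sides are equicontinuous in $x$. By Lemma~\ref{lem:cancel}(a) and (c), we can therefore choose $n_i$ so that $|T_{n_i}g_i|\ge b_i/3$ on $E_i$. It follows that
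\begin{equation}\label{eq:large}
 |R_{n_i}g_i|\ge M\quad\text{on }E_i\setminus Z_{n_i,i}.
\end{equation}

\smallskip
\noindent\emph{Step 3: combining the data.}
Let $t_1,\dots,t_N$ be independent and uniform on $[-1,1]$. The $g_i$ have disjoint supports. So there is a continuous $f$ with $\norm{f-f_0}_\infty\le\epsilon$ that equals $f_0+\epsilon\sum_it_ig_i$ on the finite set $\bigcup_iX_{n_i}$. For $x\in E_i\setminus Z_{n_i,i}$, condition on all the variables except $t_i$. Then \eqref{eq:large} gives
\[
 \mathbb P\{|R_{n_i}f(x)|\le1/\epsilon\}\le\frac1{\epsilon^2M}=\epsilon.
\]
Together with \eqref{eq:Z}, this shows that the set where $\max_i|R_{n_i}f|\le1/\epsilon$ has expected measure less than $5\epsilon$. Some realization of $f$ thus belongs to $G_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Normalize the weights as in \eqref{eq:dom}, with $m=1$, and pass to a subsequence with $\nu_n\to\nu$ weak$^*$. If $\nu=0$, Proposition~\ref{prop:div} gives (ii).

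Otherwise let $j$ be the least index with $\int y^j\,d\nu\ne0$, and put $p(x)=x^{j+1}$. Then
\[
 T_n1(x)\,\bigl(p(x)-R_np(x)\bigr)
 =\int\frac{p(x)-p(y)}{x-y}\,d\nu_n(y)\longrightarrow\int y^j\,d\nu\ne0.
\]
By Lemma~\ref{lem:weak} and Fatou's lemma, $\liminf_n|T_n1|<\infty$ almost everywhere. This gives (i).
\end{proof}

\section{A subharmonic function and the lower bound}\label{sec:lower}

\subsection{The potential inequality}

In this section the nodes may lie anywhere on $\R$. For $z$ in the upper half-plane, let $p_z$ be the Poisson kernel, and put
\[
 V(z)=\sum_k\frac{|w_k|\operatorname{Im}z}{|z-x_k|^2}.
\]
The function $V$ is positive and harmonic, and
\begin{equation}\label{eq:UV}
 |\operatorname{Im}S|\le V,\qquad U(x)=\frac2\pi\int_0^\infty V(x+iy)\,\frac{dy}y.
\end{equation}
Write $s\in\C$ as $s=\sin(a+ib)$ with $|a|\le\pi/2$ and $b\in\R$. For $|\alpha|\le1$ define
\[
 \Psi_\alpha(s)=\cos a\cosh b+\alpha a.
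\]
The representation of $s$ is unique except for the sign of $b$ when $a=\pm\pi/2$. So $\Psi_\alpha$ is a well-defined continuous function on $\C$.

\begin{lemma}\label{lem:sub}
For $|\alpha|\le1$, $t>0$ and $\operatorname{Im}z>0$,
\[
 \Psi_\alpha\bigl(S(z)/t\bigr)\le\frac{V(z)}t+\int_\R\Psi_\alpha\bigl(S(x)/t\bigr)p_z(x)\,dx.
\]
\end{lemma}

\begin{proof}
Off the rays $(-\infty,-1]$ and $[1,\infty)$, the function $\Psi_\alpha$ is the real part of $\sqrt{1-s^2}+\alpha\arcsin s$, so it is harmonic. Near a point of $[1,\infty)$, the number $e=\pi/2-a\ge0$ is small. For $|\alpha|<1$ we then have
\[
 \Psi_\alpha(s)-\alpha\pi/2=\sin e\cosh b-\alpha e\ge0.
\]
Each point of this ray is therefore a local minimum, and the same holds on the other ray. Thus $\Psi_\alpha$ is subharmonic on $\C$. The cases $\alpha=\pm1$ follow by uniform convergence.

Since $\operatorname{Im}s=\cos a\sinh b$, we have $|\Psi_\alpha(s)|\le|\operatorname{Im}s|+3$. By \eqref{eq:UV}, the subharmonic function $\Psi_\alpha(S/t)-V/t$ is bounded above in the upper half-plane. At real points other than the nodes it has the bounded continuous boundary values $\Psi_\alpha(S(x)/t)$. The maximum principle with finitely many exceptional boundary points gives the assertion.
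\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $S$ has no zero in $[-1,1]$, and put $h=h([-1,1])$. Let $[\xi-d,\xi+d]\subset[-1,1]$ with $d>0$, and let $t>0$ satisfy
\[
 |S(x)|\ge t\,(1-|x-\xi|/d)\qquad(x\in\R).
\]
Then, for every $y>0$,
\[
 \frac{V(\xi+iy)}t\ge1-\min\Bigl\{\frac{|S(\xi+iy)|}t,\frac hy\Bigr\}-C\sqrt{\frac yd}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sgn S$ on $[-1,1]$ and $\sigma=0$ elsewhere. For real $s$, the inequality $\pi/2-|a|\le\frac\pi2\cos a$ gives
\[
 \Bigl|\Psi_\alpha(s)-\frac{\alpha\pi}2\sgn s\Bigr|\le\Bigl(1+\frac\pi2\Bigr)\sqrt{(1-s^2)_+}.
\]
Outside $[-1,1]$ we have $|x-\xi|\ge d$ and $|\Psi_\alpha(S(x)/t)|\le3$. Hence, almost everywhere on $\R$,
\begin{equation}\label{eq:boundary}
 \Bigl|\Psi_\alpha\bigl(S(x)/t\bigr)-\frac{\alpha\pi}2\sigma(x)\Bigr|\le4\sqrt{|x-\xi|/d}.
\end{equation}
At $z=\xi+iy$, the Poisson integral of the right side is at most $C\sqrt{y/d}$.

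First take $\alpha=0$. Since $\operatorname{Re}\sqrt\zeta\ge\sqrt{(\operatorname{Re}\zeta)_+}$, we have $\Psi_0(s)\ge1-|s|$. Lemma~\ref{lem:sub} gives the bound involving $|S(z)|/t$.

Next choose $\alpha=\pm1$ so that $\alpha a=|a|$ at $s=S(z)/t$. Then $\Psi_\alpha(s)\ge\cos a+|a|\ge1$. On $[-1,1]$ the function $S$ changes sign exactly at the nodes, so $\sigma=\pm\sgn\omega$ there. The level sets of $p_z$ are intervals, and its maximum is $1/(\pi y)$. Therefore $|\int\sigma p_z|\le h/(\pi y)$. Lemma~\ref{lem:sub} and \eqref{eq:boundary} give the bound involving $h/y$.
\end{proof}

\subsection{Choice of the evaluation point}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The assertion is invariant under affine changes of variable, so let $I=[-1,1]$. We may assume that $S$ has no zero in $I$. We may also assume that $\eta=\min\{\delta(I),h(I)\}$ is smaller than an absolute constant to be fixed below.

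The function $|S(x)|/(1-|x|)$ attains its minimum over $(-1,1)$ at a point $\xi$ that is not a node. Put $d=1-|\xi|$, and normalize the weights so that $|S(\xi)|=1$. Then $\lambda(\xi)=U(\xi)$, and
\begin{equation}\label{eq:tent}
 |S(x)|\ge\frac{1-|x|}d\ge1-\frac{|x-\xi|}d\qquad(x\in\R).
\end{equation}
For $f(x)=1/(z-x)$, partial fractions give
\[
 Rf(\xi)-f(\xi)=-\frac{S(z)}{(z-\xi)S(\xi)}.
\]
The real part of any unimodular multiple of $f$ has Lipschitz constant at most $(\operatorname{Im}z)^{-2}$. Hence
\begin{equation}\label{eq:resolvent}
 |S(z)|\le\delta(I)\,\frac{|z-\xi|}{(\operatorname{Im}z)^2}.
\end{equation}
Apply Lemma~\ref{lem:local} with $t=1$. By \eqref{eq:tent} and \eqref{eq:resolvent}, we obtain $V(\xi+iy)\ge1-\eta/y-C\sqrt{y/d}$. Integration over $\eta<y<d$ gives
\begin{equation}\label{eq:near}
 \int_0^dV(\xi+iy)\,\frac{dy}y\ge\log\frac d\eta-C.
\end{equation}
This is trivially true if $d\le\eta$.

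It remains to compensate for the possibility that $d$ is small. The first inequality in \eqref{eq:tent} allows a second application of Lemma~\ref{lem:local}, with centre $0$, radius $1$ and $t=1/d$. Fix a small absolute $y_0>0$. When $\eta$ is small enough, that application and \eqref{eq:resolvent} give $V(iy_0)\ge1/(2d)$. By Harnack's inequality, $V(\xi+iy)\ge c/d$ for $1\le y\le2$. Combining this with \eqref{eq:UV} and \eqref{eq:near}, we find
\[
 \lambda(\xi)\ge\frac2\pi\log\frac1\eta+\Bigl(\frac2\pi\log d+\frac cd\Bigr)-C.
\]
The expression in parentheses is bounded below for $0<d\le1$.
\end{proof}

\section{The constant term at equidistant nodes}\label{sec:equi}

\subsection{Comparison functions}

For $\phi\in C_c^\infty(\R)$, put
\[
 L\phi(x)=\int_\R\frac{\phi(y)-\phi(x)\mathbf1_{\{|x-y|<1\}}}{|x-y|}\,dy.
\]
For $\phi$ smooth on $[-1,1]$ and $|x|<1$, put
\[
 L_0\phi(x)=\int_{-1}^1\frac{\phi(y)-\phi(x)}{|x-y|}\,dy.
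\]
If $\phi\in C_c^\infty(\R)$ is nonnegative, discarding its values outside $[-1,1]$ gives
\begin{equation}\label{eq:L0}
 L_0\phi(x)+\phi(x)\log(1-x^2)\le L\phi(x)\qquad(|x|<1).
\end{equation}

\begin{lemma}\label{lem:eigen}
One has $0<\kappa\le2-2\log2$. For every $\epsilon>0$ there are nonnegative $\phi_+,\phi_-\in C_c^\infty(\R)$ such that:
\begin{enumerate}
\item[(a)] $\phi_+>0$ and $L\phi_+\le(-\kappa+\epsilon)\phi_+$ on $[-1,1]$;
\item[(b)] $\phi_-$ is supported in $(-1,1)$, and $L\phi_-+(\kappa+\epsilon)\phi_->0$ on $[-1,1]$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:app}. Below, $\tau=2/n$ and $\ell=2(\log2n+\gamma)$, and implied constants may depend on $\epsilon$. We use two elementary facts about a compactly supported function of bounded variation. Its Riemann sums of step $\tau$ differ from its integral by $O(\tau)$, and the same sums with alternating signs are $O(\tau)$. All the difference quotients below have variation bounded uniformly in $x$.

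\subsection{The lower bound for all weights}

Suppose that $\Lambda<\infty$. Then $S$ has no zero in $[-1,1]$, so the weights alternate in sign. We may write $w_k=(-1)^ka_k$ with $a_k>0$. At the midpoint $y_j=x_j+\tau/2$, the sign of $S$ is $(-1)^j$. Thus
\[
 \sum_k\frac{a_k}{|y_j-x_k|}\le\Lambda\sum_k\frac{(-1)^{j+k}a_k}{y_j-x_k}\qquad(0\le j<n).
\]
Multiply by $\tau\phi_-(y_j)$ and sum over $j$. This gives
\begin{equation}\label{eq:dual}
 \sum_ka_k(A_k-\Lambda B_k)\le0,
\end{equation}
where
\[
 A_k=\tau\sum_j\frac{\phi_-(y_j)}{|y_j-x_k|},\qquad
 B_k=\tau\sum_j\frac{(-1)^{j+k}\phi_-(y_j)}{y_j-x_k}.
\]
Both sums may be extended over all $j\in\mathbb Z$. Subtract and add $\phi_-(x_k)\mathbf1_{\{|y_j-x_k|<1\}}$ in the numerators. Since
\[
 \sum_{|i+1/2|<n/2}\frac1{|i+1/2|}=\ell+O(\tau),\qquad
 \sum_{|i+1/2|<n/2}\frac{(-1)^i}{i+1/2}=\pi+O(\tau),
\]
we obtain, uniformly in $k$,
\[
 A_k=\ell\phi_-(x_k)+L\phi_-(x_k)+O(\tau),\qquad B_k=\pi\phi_-(x_k)+O(\tau).
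\]
If $\pi\Lambda\le\ell-\kappa-\epsilon$, it follows that
\[
 A_k-\Lambda B_k\ge L\phi_-(x_k)+(\kappa+\epsilon)\phi_-(x_k)-O(\tau\log n).
\]
By Lemma~\ref{lem:eigen}(b), the right side is positive for every $k$ when $n$ is large. This contradicts \eqref{eq:dual}. Hence
\begin{equation}\label{eq:equilower}
 \pi\Lambda_n^*\ge\ell-\kappa-\epsilon\qquad\text{for all large }n.
\end{equation}

\subsection{Weights attaining the bound}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:equi}]
Take $w_k=(-1)^k\tau\phi_+(x_k)$. Let $x=x_j+\theta\tau$ with $0\le j<n$ and $0<\theta<1$. Put $p=j+1$, $q=n-j$ and $r=\min\{p,q\}$. With $\psi=\Gamma'/\Gamma$, let $g(\theta)=-\psi(\theta)-\psi(1-\theta)$. The function $g(\theta)\sin\pi\theta$ is bounded and continuous on $(0,1)$, and $g(1/2)=2\gamma+4\log2$.

Subtracting and adding $\phi_+(x)$ in the numerators gives
\begin{align*}
 U(x)&=\phi_+(x)\bigl(\log pq+g(\theta)\bigr)+L_0\phi_+(x)+O(1/r),\\
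 (-1)^jS(x)&\ge\phi_+(x)\Bigl(\frac\pi{\sin\pi\theta}-\frac1r\Bigr)-O(\tau).
\end{align*}
In the second line, each tail of the alternating series for $\pi/\sin\pi\theta$ has been bounded by its first term.

If $r<\sqrt n$, these estimates yield
\[
 \lambda(x)\le\frac{\log(rn)+O(1)}{\pi-1/r-O(\tau)}\le0.57\log n+O(1),
\]
as one sees by treating $r=1$ and $r\ge2$ separately. Since $0.57<2/\pi$, these points do not affect the result.

If $r\ge\sqrt n$, then $\log pq=2\log(n/2)+\log(1-x^2)+O(n^{-1/2})$. By \eqref{eq:L0} and Lemma~\ref{lem:eigen}(a),
\[
 \pi\lambda(x)\le\sin(\pi\theta)\bigl(2\log(n/2)+g(\theta)-\kappa+\epsilon\bigr)+o(1).
\]
As $n\to\infty$, values of $\theta$ that nearly maximize the right side tend to $1/2$. Therefore $\pi\Lambda_n^*\le\ell-\kappa+\epsilon+o(1)$. Combine this with \eqref{eq:equilower} and let $\epsilon\to0$.
\end{proof}

\section{Further consequences}\label{sec:HF}

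Let $X_n\subset[-1,1]$ consist of $n+1$ distinct points. The Hermite--Fej\'er interpolant of order $m$ is the polynomial $H_{n,m}f$ of degree less than $m(n+1)$ that agrees with $f$ on $X_n$ and whose derivatives of orders $1,\dots,m-1$ vanish there. For $m=2$ and Chebyshev nodes, Fej\'er's classical theorem gives uniform convergence for all continuous $f$. Odd orders behave differently.

\begin{theorem}[Hermite--Fej\'er interpolation of odd order]\label{thm:HF}
Let $m$ be odd and let the sets $X_n$ be arbitrary. For all $f$ in a residual subset of $C[-1,1]$,
\[
 \limsup_n|H_{n,m}f(x)|=\infty\quad\text{for almost every }x\in[-1,1].
\]
\end{theorem}

\begin{proof}
Let $\omega_n$ be the node polynomial of $X_n$, and let $r_{n,a}$ be the principal part of $\omega_n^{-m}$ at $a\in X_n$. The polynomial $\omega_n^mr_{n,a}$ equals $1+O((x-a)^m)$ at $a$ and vanishes to order $m$ at the other nodes. Moreover, $\sum_ar_{n,a}=\omega_n^{-m}$. Thus $H_{n,m}f=T_nf/T_n1$ in the notation of Section~\ref{sec:div}. We verify the hypotheses of Proposition~\ref{prop:div}.

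The inequality in \eqref{eq:dom} is trivial for $m=1$. For $m\ge3$ it is a form of the coefficient estimates in \cite{Sz,Shi}, and we include a proof. Put $b_y=1/(y-a)$ for $y\in X_n\setminus\{a\}$, and $Y=\sum_yb_y\Gamma_y$, where the $\Gamma_y$ are independent gamma variables of shape $m$ and scale one. For small $u\ne0$,
\[
 \omega_n(a+u)^{-m}=(\omega_n'(a)u)^{-m}\prod_y(1-b_yu)^{-m}
 =(\omega_n'(a)u)^{-m}\,\mathbb Ee^{uY}.
\]
Hence
\[
 w_{n,a,j}=\omega_n'(a)^{-m}\,\frac{\mathbb EY^{m-j}}{(m-j)!}.
\]
Let $\rho=\norm{Y}_{L^{m-1}}$. Since $m-1$ is even, $\mathbb EY^{m-1}=\rho^{m-1}$. Also $|\mathbb EY^{m-j}|\le\rho^{m-j}$, and $\rho^2\ge\operatorname{Var}Y\ge\Delta_{n,a}^{-2}$. So $w_{n,a}\ne0$, and \eqref{eq:dom} holds with $B=(m-1)!$ after all the $r_{n,a}$ are multiplied by a normalizing factor depending on $n$.

By \eqref{eq:dom}, the functionals
\[
 W_n(u)=\sum_{a\in X_n}\sum_{j=1}^mw_{n,a,j}\frac{u^{(j-1)}(a)}{(j-1)!}
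\]
are uniformly bounded on $C^{m-1}[-1,1]$. For a polynomial $u$, the number $W_n(u)$ is a multiple of the sum of the residues of $u/\omega_n^m$, so it vanishes for large $n$. Thus $W_n\to0$ uniformly on compact subsets of $C^{m-1}[-1,1]$. Applying this to the translates of $\beta$ in the proof of Lemma~\ref{lem:cancel}(a) gives \eqref{eq:spacing}. It follows that $W_n(u)-\int u\,d\nu_n\to0$ for smooth $u$. Hence $\nu_n\to0$ weak$^*$, and Proposition~\ref{prop:div} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The imbalance $h$ in Theorem~\ref{thm:lower} cannot be replaced by the largest gap. Start with the nodes $-1,1$ and the weights $1,-1$, for which $U=S=S_0:=2/(1-x^2)$. For each $a$ in a given finite subset of $(-1,1)$, add the nodes $a\pm\epsilon$ with weights $\pm\epsilon S_0(a)$. As $\epsilon\to0$, the Lebesgue function tends to one away from these pairs. In the coordinate $u=(x-a)/\epsilon$ it tends uniformly on bounded sets to
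\[
 \frac{|u^2-1|+|u-1|+|u+1|}{u^2+1}\le3,
\]
and it is close to one when $|u|$ is large for every pair. Thus arbitrarily dense nodes can have Lebesgue constant less than $4$. Theorem~\ref{thm:lower} shows that such interpolants approximate some Lipschitz function poorly.

We do not know the order of the least Lebesgue constant for a general prescribed set of nodes. The arguments of Sections~\ref{sec:lower} and~\ref{sec:equi} use real weights, and they do not determine the corresponding constants for complex weights.

\appendix
\section{The principal eigenfunction}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
For compactly supported $u\in L^2(\R)$, put
\[
 \mathcal E(u)=\frac12\iint_{|x-y|<1}\frac{(u(x)-u(y))^2}{|x-y|}\,dx\,dy
 -\iint_{|x-y|\ge1}\frac{u(x)u(y)}{|x-y|}\,dx\,dy.
\]
This is the quadratic form of $-L$, and $\mathcal E(u)\ge-\norm{u}_1^2$. It is also the limit, as $r\to0$, of
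\[
 2\log\frac1r\,\norm{u}_2^2-\iint_{|x-y|>r}\frac{u(x)u(y)}{|x-y|}\,dx\,dy.
\]
From this expression one sees that, for $u$ supported in $[-1,1]$, it equals the form in \eqref{eq:kappa}.

Let $\rho_r$ be the probability density proportional to $|x|^{-1}\mathbf1_{\{r<|x|<1\}}$. Along a minimizing sequence for \eqref{eq:kappa}, Jensen's inequality gives $\norm{u-\rho_r*u}_2^2=O(1/\log(1/r))$. Convolution with $\rho_r$ is a compact operator from $L^2(-1,1)$ to $L^2(\R)$, so the sequence is precompact. Fatou's lemma provides a minimizer $u$. Replacing it by $|u|$, we may assume $u\ge0$. The form in \eqref{eq:kappa} is strictly positive on $u$, so $\kappa>0$. A constant test function gives $\kappa\le2-2\log2$.

Extend $u$ by zero. The Euler--Lagrange equation reads $Lu=-\kappa u$ in $(-1,1)$, in the sense of distributions. We claim that
\begin{equation}\label{eq:kato}
 Lu\ge-\kappa u\quad\text{on }\R.
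\end{equation}
Let $\mathcal Q=\mathcal E-\kappa\norm{\cdot}_2^2$. Take a nonnegative test function $\chi$, and put $v=u-s\chi$ with $s>0$. Since $v_+v_-=0$, the cross term $\mathcal Q(v_+,v_-)$ is nonpositive. Hence $\mathcal Q(v)\ge\mathcal Q(v_+)+\mathcal Q(v_-)$. The first term is nonnegative because $v_+$ is supported in $[-1,1]$. The second is at least $-O(s^2)$ because $0\le v_-\le s\chi$. As $\mathcal Q(u)=0$, letting $s\to0$ gives $\mathcal Q(u,\chi)\le0$. This is \eqref{eq:kato}.

For $u_r(x)=u(x/r)$, a change of variable gives $Lu_r=(Lu)_r+2(\log r)u_r$. The operator $L$ also commutes with convolution. Let $\phi_+$ and $\phi_-$ be sufficiently fine nonnegative mollifications of $u_r$, with $r=e^{\epsilon/4}$ and $r=e^{-\epsilon/4}$ respectively. Then $\phi_-$ is supported in $(-1,1)$, and on $[-1,1]$
\[
 L\phi_+=(-\kappa+\epsilon/2)\phi_+,\qquad L\phi_-\ge(-\kappa-\epsilon/2)\phi_-.
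\]
Finally, if $\phi\ge0$ is smooth and not identically zero, then $L\phi>0$ at every zero of $\phi$. This shows that $\phi_+>0$ on $[-1,1]$, and it gives the strict inequality in (b).
\end{proof}

\end{document}
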